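\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[The error term in the Duffin--Schaeffer theorem]{The exponent $3/2$ in the error term of the Duffin--Schaeffer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koukoulopoulos, Maynard and Yang proved that, for almost all $x$, the number of coprime solutions of $|nx-a|<\psi(n)$ with $n\le N$ differs from its mean $\Psi(N)$ by $O(\Psi^{1/2+\varepsilon})$. We study the factor hidden in $\Psi^\varepsilon$. We construct a function $\psi$ for which the error fails to be $O(\Psi^{1/2}(\log\Psi)^{3/2})$ for almost all $x$. In the other direction we prove, for every $\psi$, the error term $O(\Phi^{1/2}(\log\Phi)^{3/2+\varepsilon})$, where $\Phi$ differs from $\Psi$ by a weight which is a power of the logarithm of the divisor function. If $\psi$ is non-increasing on its support, which may be any set of integers, the weight can be taken to be a power of $\log\log n$. The upper bounds rest on a large sieve inequality for Ramanujan sums which holds without loss for all lengths of summation.
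\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $\psi:\mathbb{N}\to[0,1/2]$ be a function, and let $\lambda$ be Lebesgue measure on $\T=\mathbb{R}/\mathbb{Z}$. The set
\[
\E_n:=\bigcup_{\substack{1\le a\le n\\ (a,n)=1}}\left(\frac{a-\psi(n)}{n},\frac{a+\psi(n)}{n}\right)\subset\T
\]
has measure $2\psi(n)\varphi(n)/n$. We are interested in the number of approximations and its mean,
\[
S(x,N):=\sum_{n\le N}\one_{\E_n}(x),\qquad \Psi(N):=\sum_{n\le N}\lambda(\E_n).
\]
We put $f_n:=\one_{\E_n}-\lambda(\E_n)$, and $\Var(\mathcal M):=\int_\T(\sum_{n\in\mathcal M}f_n)^2\,d\lambda$ for finite $\mathcal M\subset\mathbb N$.\footnote{Notation: $\ln$ is the natural logarithm, $\log x=\max(1,\ln x)$ and $e(x)=e^{2\pi ix}$. The divisor, M\"obius and von Mangoldt functions are $\tau$, $\mu$ and $\Lambda$. Implied constants are absolute, except in almost everywhere statements, where they may depend on everything but $N$.}

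Duffin and Schaeffer \cite{ds} conjectured that $\Psi(N)\to\infty$ forces $S(x,N)\to\infty$ almost everywhere. Aistleitner \cite{ais} obtained this conclusion when $\sum_n\lambda(\E_n)(\log\log n)^{-\varepsilon}$ diverges for some $\varepsilon>0$, and Koukoulopoulos and Maynard \cite{km} proved the conjecture. Attention then moved to the size of $S-\Psi$. Aistleitner, Borda and Hauke \cite{abh} showed that $S\sim\Psi$ almost everywhere; see also \cite{hvw}. The strongest result in the literature is due to Koukoulopoulos, Maynard and Yang \cite{kmy}, with a second proof in \cite{vaz}. If $\Psi(N)\to\infty$, then for every $\varepsilon>0$ and almost all $x$,
\begin{equation}\label{kmy}
S(x,N)=\Psi(N)+O\big(\Psi(N)^{1/2+\varepsilon}\big).
\end{equation}
They also observed that the error cannot be $O(\Psi^{1/2})$ in general.

This leaves the factor beyond $\Psi^{1/2}$ undetermined. Independent sets would obey the law of the iterated logarithm, which is among the questions discussed in the survey \cite{hauke}. Pairwise independent sets would have variance $O(\Psi)$, and the G\'al--Koksma lemma would give the error $\Psi^{1/2}(\log\Psi)^{3/2+\varepsilon}$. Our results concern this last benchmark.
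\begin{itemize}
\item The factor $(\log\Psi)^{3/2}$ really occurs. No bound valid for all $\psi$ can have a smaller power of the logarithm.
\item The variance is not always $O(\Psi)$.
\item The benchmark variance and error term do hold for every $\psi$, once a slowly growing weight is inserted into $\Psi$.
\end{itemize}

\subsection{Lower bounds}

\begin{thm}\label{th1}
There is a function $\psi:\mathbb N\to[0,1/2]$ with $\Psi(N)\to\infty$ such that for almost all $x$,
\[
\limsup_{N\to\infty}\frac{|S(x,N)-\Psi(N)|}{\Psi(N)^{1/2}(\log\Psi(N))^{3/2}}=\infty.
\]
\end{thm}

The exponent $3/2$ is known to be optimal in the abstract G\'al--Koksma lemma, by way of Tandori's orthogonal systems; see Lee \cite{lee}. For dilated functions taken in increasing order one would expect something smaller. Indeed, for $n_1<n_2<\cdots$ Carleson's theorem gives $\sum_{k\le N}e(n_kx)\ll N^{1/2}(\log N)^{1/2+\varepsilon}$ almost everywhere, and Berkes and Philipp \cite{bp} showed that this exponent is sharp. Theorem \ref{th1} is possible because the denominator of a reduced fraction can be far smaller than the frequency to which it contributes. Counting by increasing denominators can therefore imitate an arbitrary rearrangement of the trigonometric system.

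\subsection{Upper bounds}

\begin{thm}\label{th2}
Let $\mathcal M$ denote a finite set of positive integers.
\begin{itemize}
\item[(a)] For every $\psi:\mathbb N\to[0,1/2]$ we have
\[
\Var(\mathcal M)\ll\sum_{n\in\mathcal M}\lambda(\E_n)(\log\tau(n))^4 .
\]
\item[(b)] If $\psi$ is non-increasing on $\mathcal M$ and $\psi(n)\ge n^{-2}$ there, then
\[
\Var(\mathcal M)\ll\sum_{n\in\mathcal M}\lambda(\E_n)(\log\log n)^7 .
\]
\item[(c)] For every large $N$ there are a non-empty set $\mathcal M\subset[1,N]$ and a constant function $\psi\in[1/8,1/4]$ with
$\Var(\mathcal M)\gg(\log\log N)\sum_{n\in\mathcal M}\lambda(\E_n)$.
\end{itemize}
\end{thm}

Part (b) makes no arithmetic assumption on $\mathcal M$, and by (c) it is optimal apart from the power of $\log\log n$.

\begin{thm}\label{th3}
Let $\psi:\mathbb N\to[0,1/2]$ satisfy $\Psi(N)\to\infty$. Put $w(n)=(\log\tau(n))^4$; if $\psi$ is non-increasing on its support, $w(n)=(\log\log n)^7$ may be used instead. Let $\Phi(N):=\sum_{n\le N}\lambda(\E_n)w(n)$. Then for every $\varepsilon>0$ and almost all $x$,
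\[
S(x,N)=\Psi(N)+O\big(\Phi(N)^{1/2}(\log\Phi(N))^{3/2+\varepsilon}\big).
\]
This remains true if $S$, $\Psi$ and $\Phi$ are formed with the first $N$ terms of an arbitrary sequence of distinct positive integers. In that generality, with the first choice of $w$, the number $3/2$ cannot be replaced by a smaller one.
\end{thm}

For non-monotonic $\psi$, the classical estimate of this shape concerns the count without coprimality and has the weight $\tau(n)$ itself; see \cite{schmidt} and \cite[Chapter 1]{spr}.

To compare Theorem \ref{th3} with \eqref{kmy}, let $\bar\tau(N)$ be the average of $\tau(n)$ over $n\le N$ with weights $\lambda(\E_n)$. Jensen's inequality gives $\Phi\ll\Psi(\log\bar\tau)^4$. So for every $\psi$ the error is $O(\Psi^{1/2}(\log N)^{7/2+\varepsilon})$, which improves \eqref{kmy} as soon as $\Psi(N)$ grows faster than every power of $\log N$. Moreover,
\begin{equation}\label{clean}
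S(x,N)=\Psi(N)+O\big(\Psi(N)^{1/2}(\log\Psi(N))^{3/2+\varepsilon}\big)
\end{equation}
whenever $\log\bar\tau(N)\le(\log\Psi(N))^{o(1)}$. The same conclusion holds if $\psi$ is non-increasing on its support and $\log\log N\le(\log\Psi(N))^{o(1)}$.

We do not know whether \eqref{clean} holds for all $\psi$. By Theorem \ref{th1} it would be best possible. When $\Phi$ exceeds $\Psi$ by a power of $\Psi$, our upper bound is weaker than \eqref{kmy}.

\subsection{Ramanujan sums}

The Fourier coefficients of $f_n$ are
\begin{equation}\label{fourier}
\widehat{f_n}(h)=c_n(h)\,\frac{\sin(2\pi h\psi(n)/n)}{\pi h}\quad(h\ne0),
\qquad c_n(h)=\sum_{d\mid(n,h)}d\,\mu(n/d).
\end{equation}
Replacing $c_n(h)$ by its absolute value leads to GCD sums. In \cite{ais} the integers are sorted by the dyadic sizes of $n$ and $\psi(n)$, and GCD sums are used to decouple classes which are far apart. The interaction of a class with itself remains as the obstacle. We treat it by keeping the signs.

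The classical large sieve bounds the squared norm of the matrix $(c_q(h))_{q\le Q,\,h\le H}$ by $(H+Q^2)Q$. Lemma \ref{sieve} below shows that the term $Q^2$ can be deleted; for the mean square with all coefficients equal to $1$, see Chan and Kumchev \cite{ck}. The proof is elementary. It was suggested by the boson--fermion correspondence, in which the Bernstein operators on symmetric functions \cite[Chapter I.5]{mac} are bounded because they satisfy an anticommutation relation.

\section{Auxiliary results}

We use the G\'al--Koksma lemma in the following form; see \cite[Lemma 1.5]{harman}.

\begin{lemma}\label{gk}
Let $A_k\subset\T$ be measurable, let $\phi_k\ge\lambda(A_k)$, and suppose that $\Phi(N)=\sum_{k\le N}\phi_k\to\infty$. Assume that the variance of $\sum_{M<k\le N}\one_{A_k}$ is $\ll\sum_{M<k\le N}\phi_k$ for all $M<N$. Then for every $\varepsilon>0$, almost everywhere,
\[
\sum_{k\le N}\big(\one_{A_k}-\lambda(A_k)\big)\ll\Phi(N)^{1/2}(\log\Phi(N))^{3/2+\varepsilon}.
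\]
\end{lemma}

The next two lemmas give the upper bounds.

\begin{lemma}\label{sieve}
For all $H,Q\ge1$ and all complex numbers $a_q$,
\[
\sum_{h\le H}\Big|\sum_{q\le Q}a_qc_q(h)\Big|^2\ll HQ\sum_{q\le Q}|a_q|^2 .
\]
\end{lemma}

\begin{lemma}\label{narrow}
Let $Q\ge1$, $H\ge8Q$ and $Y\ge(\log H)^4$. Let $(g_h)$ be supported on a subinterval of $[H,2H]$ of length at most $2H/Y$, and $(a_q)$ on a subinterval of $[Q,2Q]$ of length at most $2Q/Y$. Then
\[
\sum_{h,q}g_ha_qc_q(h)\ll\frac{(\log\log H)^{3/2}}{\log(H/Q)}\sqrt{HQ}\,\|g\|_2\|a\|_2 .
\]
\end{lemma}

The remaining lemmas serve the lower bounds. The first gives a set of denominators whose variance is larger than its mean. It is a twisted version of G\'al's extremal sets for GCD sums \cite{gal}.

\begin{lemma}\label{res}
There is a constant $c_0>0$ with the following property. For every large integer $z$ there are $\beta\in[1/8,1/4]$ and non-empty sets $\mathcal A,\mathcal H\subset[1,\exp(z^6)]$ of integers composed of primes $\le z$, such that $\#\mathcal H\le e^{O(z)}$ and such that for $\psi=\beta$ the function $F=\sum_{q\in\mathcal A}\one_{\E_q}$ satisfies
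\[
\int_\T F\,d\lambda\ll\frac{\#\mathcal H}{\log z},\qquad |\widehat F(h)|\ge c_0\quad(h\in\mathcal H).
\]
\end{lemma}

\begin{lemma}\label{rearr}
For every large integer $L$ there are distinct $u_1,\dots,u_R\in\mathbb Z^2$, where $1\le R\le e^{O(L\log L)}$, such that
\[
\int_{\T^2}\max_{r\le R}\Big|\sum_{i\le r}e(u_i\cdot y)\Big|\,dy\gg L\sqrt R .
\]
\end{lemma}

Karagulyan \cite{kar}, building on an example of Demeter, showed that the Menshov--Rademacher inequality is sharp in $L^2$ for rearranged trigonometric sums; see Lewko \cite{lewko} for the Walsh system. We need an $L^1$ bound with equal coefficients. We order the frequencies by slope, as in \cite{kar}, but do so in a product of finite planes.

Next we concentrate the large values on a small set. The use of arithmetic progressions for this purpose, followed by a Borel--Cantelli argument, goes back to \cite{bp}.

\begin{lemma}\label{conc}
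Let $L,R$ be as in Lemma \ref{rearr}. Let $\mathcal H\subset\mathbb N$ be finite and non-empty, let $K$ be an integer with $K^3\ge\#\mathcal H$, and put $V=RK^3$. Then there are distinct integers $b_1,\dots,b_V$ and a set $U\subset\T$ such that $\lambda(U)\gg\#\mathcal H/K^3$ and
\[
\int_UG\,d\lambda\gg L\sqrt R\,K^3\lambda(U),\qquad\text{where}\quad
G(x):=\max_{h\in\mathcal H}\max_{r\le V}\Big|\sum_{v\le r}e(hb_vx)\Big| .
\]
\end{lemma}

A \emph{block} is a non-empty finite list $n_1,\dots,n_J$ of distinct positive integers, together with values $\psi(n_j)\in(0,1/2]$. Its \emph{mass} and \emph{maximal function} are
\[
m=\sum_{j\le J}\lambda(\E_{n_j}),\qquad M(x)=\max_{r\le J}\Big|\sum_{j\le r}f_{n_j}(x)\Big| .
\]
Its \emph{dilate} by a prime $\ell>\max_j n_j$ is the list $\ell n_1,\dots,\ell n_J$, where $\ell n_j$ is given the value $\psi(n_j)$.

\begin{lemma}\label{real}
Let $F,\mathcal H$ be as in Lemma \ref{res}, and let $V,U,G$ be as in Lemma \ref{conc} for this $\mathcal H$. Then there are an \emph{increasing} block and a set $U'\subset\T$ such that
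\[
m\le V\int_\T F\,d\lambda,\qquad\lambda(U')=\lambda(U),\qquad\int_{U'}M\,d\lambda\ge\frac{c_0}{3}\int_UG\,d\lambda .
\]
\end{lemma}

This is the step which removes the rearrangement. As in the counterexample of Duffin and Schaeffer \cite{ds}, we represent fractions $a/D$ by their reduced forms. Keeping only those for which $(a,D)$ is a prime of prescribed size, we can move the denominators down as far as we please, and we lose only a constant proportion of the fractions.

\begin{lemma}\label{glue}
Let $\mathcal F$ be a family of blocks, let $0<\theta\le3$, and let $g_s>0$ satisfy $\sum_sg_ss^{-\theta}=\infty$. Suppose that for every large integer $s$ there are a block in $\mathcal F$ and a set $U\subset\T$ with
\begin{equation}\label{blockcond}
m\le2^{3s/2},\qquad\int_UM\,d\lambda\ge2^{s+1}\lambda(U),\qquad4^s\lambda(U)\ge g_sm .
\end{equation}
Then there is an infinite concatenation of dilates of blocks from $\mathcal F$, each lying to the right of all earlier ones, along which $\Psi\to\infty$ and
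\[
\limsup_{N\to\infty}\frac{|S(x,N)-\Psi(N)|}{\Psi(N)^{1/2}(\log\Psi(N))^{\theta/2}}=\infty\qquad\text{for almost all }x.
\]
\end{lemma}

Lemmas \ref{sieve} and \ref{narrow} are proved in Section \ref{sec3}, and Lemmas \ref{res}--\ref{glue} in Section \ref{sec4}. Theorem \ref{th1} follows in Section \ref{sec5}, and Theorems \ref{th2} and \ref{th3} in Section \ref{sec6}.

\section{Proofs of Lemmas \ref{sieve} and \ref{narrow}}\label{sec3}

\begin{proof}[Proof of Lemma \ref{sieve}]
By a dyadic decomposition, and after replacing $a_q$ by $a_q/q$, it is enough to show that
\begin{equation}\label{goal}
\sum_{h\le H}\Big(\sum_qa_q\frac{c_q(h)}{q}\Big)^2\ll\frac HQ\sum_qa_q^2
\end{equation}
for real $a_q$ supported on $(Q/2,Q]$. Let $\phi(y)=\sqrt y$ for $0<y\le4H/Q$, and $\phi(y)=0$ for larger $y$. For $x>0$ define the finite sum
\[
\rho(x)=\sum_{d,m,m',u,u'\ge1}\frac{\mu(m)\mu(m')}{\sqrt{mm'uu'}}\,a_{du'm}\,a_{dum'}\,\phi\Big(\frac{xu}{m}\Big)\phi\Big(\frac{xu'}{m'}\Big),
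\]
and put
\[
A(x)=\sum_{k\ge1}\frac{\rho(kx)}{k},\qquad B(x)=\sum_{k\ge1}\frac{\rho(x/k)}{k}.
\]
The function $\rho(x)/x$ is bounded and vanishes for large $x$, so both series converge absolutely. We show that $A$ and $B$ are non-negative, that $A$ majorizes the left side of \eqref{goal} on $[1,2]$, and that a positive combination of $A$ and $B$ can be evaluated exactly.

\emph{The function $A$.} Put $X(i,j)=\sum_m\mu(m)(mj)^{-1/2}a_{im}\phi(xj/m)$. Then
\[
A(x)=\sum_{d,k,u,u'}X(du',ku)\,X(du,ku').
\]
A quadruple $(i,j,i',j')$ with $ij=i'j'$ has exactly $\tau(\gcd(i,j,i',j'))$ representations as $(du',ku,du,ku')$. Indeed, at each prime we are counting $2\times2$ matrices of non-negative integers with given row and column sums, and their number is one more than the least of these four sums. Hence
\[
A(x)=\sum_{t,h\ge1}\Big(\sum_{\substack{ij=h\\ t\mid i,\ t\mid j}}X(i,j)\Big)^2
\ge\sum_{h\ge1}\Big(\sum_qa_q\frac{c_q(h)}{\sqrt{hq}}\,\phi\Big(\frac{xh}{q}\Big)\Big)^2,
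\]
where we kept only $t=1$. Thus $A\ge0$, and for $1\le x\le2$ the number $A(x)$ is at least the left side of \eqref{goal}.

\emph{The function $B$.} Put $Y(i,j)=\sum_u(uj)^{-1/2}a_{iu}\phi(xu/j)$. Then
\[
B(x)=\sum_{d,k,m,m'}\mu(m)\mu(m')\,Y(dm,km')\,Y(dm',km).
\]
The series converges absolutely, so to prove $B\ge0$ we may truncate $Y$ to have finite support. The right side is then a quadratic form in $Y$. It is the tensor product, over finitely many primes, of the following form in a function $y$ of two exponents:
\begin{multline*}
\sum_{d,k\ge0}\big(y(d,k)^2-2y(d+1,k)y(d,k+1)+y(d+1,k+1)^2\big)\\
=y(0,0)^2+\sum_{d,k\ge0}\big(y(d+1,k)-y(d,k+1)\big)^2 .
\end{multline*}
Each factor is positive semidefinite, so $B\ge0$.

\emph{The combination.} The integral of $\phi(xu/m)\phi(xu'/m')$ against $dx/x$ depends only on $l=u'm$ and $l'=um'$. Summing $\mu(m)\mu(m')$ over $m\mid l$ and $m'\mid l'$ leaves only $l=l'=1$. Therefore
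\[
\int_0^\infty\rho(x)\frac{dx}{x}=\frac{4H}{Q}\sum_da_d^2 .
\]
Let $\kappa(y)=(\pi y)^{-2}-\sinh^{-2}(\pi y)$, which is positive for $y>0$. The Eisenstein series $E_2(iy)=1-6\sum_{k\ge1}\sinh^{-2}(\pi ky)$ satisfies the classical transformation law $yE_2(iy)+y^{-1}E_2(i/y)=6/\pi$. Since $6y\sum_k\kappa(ky)=y^{-1}-y+yE_2(iy)$, we get
\[
\frac1y\sum_{k\ge1}\kappa\Big(\frac ky\Big)+y\sum_{k\ge1}\kappa(ky)=\frac1\pi\qquad(y>0).
\]
Multiply by $\rho(y)/y$ and integrate. By Fubini's theorem,
\[
\int_0^\infty A(x)\frac{\kappa(1/x)}{x^2}\,dx+\int_0^\infty B(x)\kappa(x)\,dx=\frac{4H}{\pi Q}\sum_da_d^2 .
\]
Discarding the second integral and restricting the first to $[1,2]$ gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{narrow}]
Write $c_q(h)=\sum_{h=dk,\,q=dm}d\mu(m)$ and $\ln(h/q)=\ln k-\ln m$. The identities $\ln=\Lambda*1$ and $-\mu\ln=\Lambda*\mu$ give
\begin{equation}\label{logid}
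c_q(h)\ln\frac hq=\sum_{r\mid h}\Lambda(r)c_q(h/r)+\sum_{r\mid q}\Lambda(r)c_{q/r}(h).
\end{equation}
Multiply by $g_ha_q$ and sum. In the first term on the right, the range $E\le r<2E$ contributes $\sum_{h'\le2H/E}\sum_qg'_{h'}a_qc_q(h')$, where $g'_{h'}=\sum_{E\le r<2E}\Lambda(r)g_{rh'}$. The last sum has $O(1+E/Y)$ non-zero terms. Also, for $h\le2H$,
\[
\sum_{r\mid h,\ E\le r<2E}\Lambda(r)^2\ll(\log E)\min(E,\log H).
\]
By the Cauchy--Schwarz inequality and Lemma \ref{sieve}, this range contributes
\[
\ll\Big(\Big(\frac1E+\frac1Y\Big)(\log E)\min(E,\log H)\Big)^{1/2}\sqrt{HQ}\,\|g\|_2\|a\|_2 .
\]
Summed over the powers of two $E\le2H$, the first factor is $\ll(\log\log H)^{3/2}+(\log H)^2Y^{-1/2}\ll(\log\log H)^{3/2}$. The second term of \eqref{logid} is treated in the same way, with the roles of $g$ and $a$ exchanged.

Finally, $\ln(h/q)=\ln(H/Q)+\ln(h/H)-\ln(q/Q)$. The last two terms are bounded functions of one variable, so by Lemma \ref{sieve} they contribute $O(\sqrt{HQ}\,\|g\|_2\|a\|_2)$. Dividing by $\ln(H/Q)$ proves the lemma.
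\end{proof}

\section{Proofs of Lemmas \ref{res}--\ref{glue}}\label{sec4}

\begin{proof}[Proof of Lemma \ref{res}]
Fix a smooth probability density $\omega$ supported in $(1/8,1/4)$. Then
\[
W(u)=\frac{e^{-u/2}}{\pi}\int\omega(\beta)\sin(2\pi\beta e^u)\,d\beta
\]
is a Schwartz function with $W(0)>0$. Write $W(u)=\int\widetilde W(t)e^{-itu}\,dt$.

Let $z_0$ be a large constant, and let $p_1<p_2<\cdots$ be the primes in $(z_0,z]$. In this proof all integers are composed of these primes. Let $\chi$ be completely multiplicative with $\chi(p_i)=e(i/3)$, and put $\mathcal Z(t)=\prod_p(1-\bar\chi(p)p^{-1/2-it})^{-1}$. The partial sums of $\chi(p_i)$ and of $\chi(p_i)^2$ are bounded. Partial summation therefore gives $\ln\mathcal Z(t)\ll(1+|t|)z_0^{-1/2}$, uniformly in $z$. The absolutely convergent series
\[
T(\beta)=\sum_{k,m}\frac{\bar\chi(k)\chi(m)\mu(m)}{\pi k}\sin\frac{2\pi\beta k}{m}
\]
satisfies
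\begin{align*}
\int\omega(\beta)T(\beta)\,d\beta&=\sum_{k,m}\frac{\bar\chi(k)\chi(m)\mu(m)}{\sqrt{km}}\,W\Big(\ln\frac km\Big)\\
&=\int\widetilde W(t)\frac{\mathcal Z(t)}{\overline{\mathcal Z(t)}}\,dt=W(0)+O(z_0^{-1/2}).
\end{align*}
Thus, once $z_0$ is fixed large enough, some $\beta\in[1/8,1/4]$ has $|T(\beta)|\ge W(0)/2$. Take $\psi=\beta$.

Let $\mathcal S$ consist of the integers $\prod_ip_i^{v_i}$ with $1\le v_i\le z^4$ for all $i$. Then $\mathcal S\subset[1,\exp(z^6)]$ and $\#\mathcal S\le z^{4\pi(z)}=e^{O(z)}$. All but a proportion $O(1/z)$ of the $h\in\mathcal S$ have $z^2<v_i<z^4$ for all $i$. For such $h$, formula \eqref{fourier} gives
\[
\sum_{q\in\mathcal S}\chi(q)\widehat{f_q}(h)=\chi(h)\sum_{k\mid h}\ \sum_{m:\ hm/k\in\mathcal S}\frac{\bar\chi(k)\chi(m)\mu(m)}{\pi k}\sin\frac{2\pi\beta k}{m}.
\]
Every pair with $m$ squarefree and $k<2^{z^2}$ occurs here. The terms of $T(\beta)$ which are missing have total size at most $2^z2^{-z^2/2}\sum_kk^{-1/2}\le8^z2^{-z^2/2}$. So the left side has modulus at least $W(0)/2-o(1)$.

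Split $\mathcal S$ into three classes according to the value of $\chi$. By the pigeonhole principle there is a class $\mathcal A$ for which $|\widehat F(h)|\ge W(0)/7=:c_0$ on a set $\mathcal H\subset\mathcal S$ with $\#\mathcal H\ge\#\mathcal S/4$. By Mertens' theorem, $\int F\,d\lambda\le\#\mathcal S\prod_i(1-1/p_i)\ll\#\mathcal H/\log z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rearr}]
Choose distinct primes $p_1,\dots,p_L\in[L^2,2L^2]$, and let $P$ be their product. Put $m_k=\lfloor p_k/3\rfloor$. For $0\le j<3m_k$ and $x=(x_1,x_2)\in(\mathbb Z/P\mathbb Z)^2$, let $\eta_k(j)=e(\lfloor j/m_k\rfloor/3)$ and
\[
g_{k,j}(x)=\frac1{p_k}\sum_{a=1}^{p_k-1}e\Big(\frac{a(x_2-jx_1)}{p_k}\Big)=\one_{x_2\equiv jx_1\ (\mathrm{mod}\ p_k)}-\frac1{p_k}.
\]
For $\mathbf j=(j_1,\dots,j_L)$ put $g_{\mathbf j}=\prod_kg_{k,j_k}$ and $\eta(\mathbf j)=\prod_k\eta_k(j_k)$. By the Chinese remainder theorem, each $Pg_{\mathbf j}$ is a sum of distinct characters of $(\mathbb Z/P\mathbb Z)^2$, and no character belongs to two different $\mathbf j$. Order the $\mathbf j$ lexicographically.

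For all but a proportion $O(1/L)$ of the points $x$, we have $(x_1,P)=1$ and each slope $t_k=x_2/x_1\bmod p_k$ lies in $[0,3m_k)$. Consider such an $x$. As $\sum_j\eta_k(j)=0$, we have $\sum_j\eta_k(j)g_{k,j}(x)=\eta_k(t_k)$. Sorting the $\mathbf j<\mathbf t$ by the first coordinate $k$ at which they differ from $\mathbf t$, we obtain
\[
\sum_{\mathbf j<\mathbf t}\eta(\mathbf j)g_{\mathbf j}(x)=-\eta(\mathbf t)\sum_{k=1}^L\frac1{p_k}\prod_{i<k}\Big(1-\frac1{p_i}\Big)\sum_{j<t_k}\eta_k(j)\overline{\eta_k(t_k)} .
\]
The innermost sum has imaginary part $-m_k\sqrt3/2$ if $m_k\le t_k<2m_k$, and is real otherwise. So the modulus of the left side is $\gg\#\{k:m_k\le t_k<2m_k\}$, which has mean $L/3$ over these $x$.

Split the $\mathbf j$ into three classes according to the value of $\eta(\mathbf j)$. For one class, the maximal partial sum of $\sum Pg_{\mathbf j}$ has mean $\gg LP$. List the characters belonging to this class, in the order of the $\mathbf j$, as $x\mapsto e(u_i\cdot x/P)$ with $u_i\in[0,P)^2$ and $i\le R$. Then $R\le P^2=e^{O(L\log L)}$, and the function $\max_r|\sum_{i\le r}e(u_i\cdot y)|$ has mean $\gg L\sqrt R$ on the grid of points $x/P$.

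It remains to pass from the grid to $\T^2$. Let $\mathcal K_n(y)=\sum_{|h|<n}(1-|h|/n)e(hy)\ge0$ be the Fej\'er kernel, and let $\mathcal V=2\mathcal K_{2P}-\mathcal K_P$. Convolution with $\mathcal V(y_1)\mathcal V(y_2)$ reproduces each of our partial sums, and $P^{-1}\sum_{a\bmod P}|\mathcal V(a/P-y)|\le5$ for all $y$. Hence the mean of the maximal function over the grid is at most $25$ times its integral.
\end{proof}

\begin{proof}[Proof of Lemma \ref{conc}]
Let $\delta=1/(8K)$, and let $I_h$ be the set of $y\in\T$ for which $hy$ is within $\delta$ of an integer. We have
\[
\lambda(I_h\cap I_{h'})\ll\delta^2+\delta\,\frac{(h,h')}{\max(h,h')}.
\]
To see this we may assume $(h,h')=1$ and $h\le h'$. Then at most $1+4\delta h'$ pairs of intervals meet, each in measure at most $2\delta/h'$.

Let $B_h=I_h^3\subset\T^3$, a set of measure $(4K)^{-3}$. Since $\sum_{a,b\ge1}\max(a,b)^{-3}<\infty$ and $\#\mathcal H\le K^3$, the measures of the sets $B_h\cap B_{h'}$ with $h,h'\in\mathcal H$ sum to $O(\#\mathcal H/K^3)$. By the Cauchy--Schwarz inequality, $B=\bigcup_{h\in\mathcal H}B_h$ has measure $\gg\#\mathcal H/K^3$.

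List the vectors $(u_i,k)\in\mathbb Z^5$, with $i\le R$ and $k\in\{1,\dots,K\}^3$, as $\xi_1,\dots,\xi_V$, in non-decreasing order of $i$. For $y'\in B_h$ we have $|\sum_ke(hk\cdot y')|\gg K^3$. Multiplication by $h$ preserves the measure on $\T^2$, so Lemma \ref{rearr} gives
\[
\int_{\T^2}\max_{h\in\mathcal H}\max_{r\le V}\Big|\sum_{v\le r}e\big(h\xi_v\cdot(y,y')\big)\Big|\,dy\gg L\sqrt R\,K^3\qquad(y'\in B).
\]
As the integer $n$ tends to infinity, the curve $x\mapsto(x,nx,\dots,n^4x)$ equidistributes in $\T^5$ by Weyl's criterion, and all the functions involved are Riemann integrable. For large $n$ we may therefore take $b_v=\xi_v\cdot(1,n,\dots,n^4)$, and let $U$ be the preimage of $\T^2\times B$ under this curve.
\end{proof}

\begin{proof}[Proof of Lemma \ref{real}]
Let $Z\ge z$ be a large integer. Replace each $b_v$ by $Z!\,b_v$, and let $U'$ be the preimage of $U$ under $x\mapsto Z!\,x$. Then $\lambda(U')=\lambda(U)$, and the integral of the new function $G$ over $U'$ equals that of the old one over $U$.

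For $v=V,V-1,\dots,1$ choose finite sets $\mathcal P_v$ of primes, all larger than $Z$ and than every $|b_{v'}-b_{v''}|$, such that
\begin{equation}\label{primes}
\Big|\sum_{p\in\mathcal P_v}\frac1p-1\Big|\le\frac1Z,\qquad
\min\mathcal P_v>2(\max\mathcal A)(\max\mathcal P_{v+1})\quad(v<V).
\end{equation}
Let $D$ run through the large integers of the progression defined by $D\equiv1\pmod{Z!}$ and $D\equiv-b_v\pmod p$ for all $v$ and all $p\in\mathcal P_v$. Put $D_v=D+b_v$. This number is divisible by every prime in $\mathcal P_v$, and it is coprime to $Z!$ and to the primes of the other sets $\mathcal P_{v'}$. Any further prime $\ell$ divides $D_v$ once in every $\ell$ consecutive terms of the progression. Over $X$ consecutive terms, with $X\to\infty$, the mean of
\[
\sum_{v\le V}\ \sum_{\ell\mid D_v,\ \ell\notin\mathcal P_v}\frac1\ell
\]
is therefore at most $V\sum_{\ell>Z}\ell^{-2}+o(1)\le V/Z+o(1)$. So this sum is at most $2V/Z$ for infinitely many $D$, and we keep only these $D$. For them $\varphi(D_v)/D_v=e^{-1}+O(V/Z)$. Since $\varphi(D_v/p)/\varphi(D_v)$ is $1/p$ or $1/(p-1)$, also
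\[
\kappa_v:=\sum_{p\in\mathcal P_v}\frac{\varphi(D_v/p)}{D_v}=e^{-1}+O(V/Z).
\]

Our block consists of the integers
\[
n=qD_v/p\qquad(v\le V,\ q\in\mathcal A,\ p\in\mathcal P_v),\qquad\text{with}\quad\psi(n)=\beta/p,
\]
listed in increasing order. For fixed $v$ these integers are distinct, since $p>z$. By \eqref{primes}, for large $D$ all those with index $v$ are smaller than all those with index $v+1$. Writing $X_v$ for the sum of the $f_n$ with index $v$, we thus have $M\ge\max_r|\sum_{v\le r}X_v|$. The mass is $\sum_v\kappa_v\int F\,d\lambda\le V\int F\,d\lambda$.

Let $h\in\mathcal H$. Since $(q,D_v)=1$, we have $c_{qD_v/p}(hD_v)=c_q(h)\varphi(D_v/p)$, and \eqref{fourier} gives
\[
\widehat{X_v}(hD_v)=\kappa_v\widehat F(h).
\]
For fixed $l\ne0$ we have $|c_{qD_v/p}(hD_v+l)|\le(qD_v,hD_v+l)\le q|l|$, so $\widehat{X_v}(hD_v+l)\to0$ as $D\to\infty$. The functions $X_v$ are bounded independently of $D$. Consequently
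\[
X_v(x)e(-hDx)-\kappa_v\widehat F(h)e(hb_vx)\longrightarrow0\quad\text{weakly in }L^2(\T).
\]

Partition $U'$ into measurable sets $U_{h,r}$ according to the pair at which the maximum defining $G$ is attained. Choose a unimodular function $\phi$ such that $\phi(x)\widehat F(h)\sum_{v\le r}e(hb_vx)\ge0$ on $U_{h,r}$. These choices do not depend on $D$. Then
\begin{align*}
\int_{U'}M\,d\lambda&\ge\operatorname{Re}\sum_{h,r}\int_{U_{h,r}}\phi(x)e(-hDx)\sum_{v\le r}X_v(x)\,dx\\
&\ge\frac{c_0}{e}\int_{U'}G\,d\lambda-O\Big(\frac{V^2\,\#\mathcal A}{Z}\Big)-o(1).
\end{align*}
Taking first $Z$ and then $D$ large completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{glue}]
For large $s$, let $\gamma_s$ be the supremum of $4^s\lambda(M>2^s)/m$ over the blocks in $\mathcal F$ with $m\le2^{3s/2}$. It is finite, because $\int M\,d\lambda\le2m$. Integrate the inequality $M\le2^s+\sum_{i\ge0}2^{s+i}\one_{M>2^{s+i}}$ over $U$. By \eqref{blockcond} we get $\lambda(U)\le\sum_i2^i\lambda(M>2^{s+i})$, and hence
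\[
g_s\le\sum_{i\ge0}2^{-i}\gamma_{s+i}.
\]
Since $\sum_{s\le t}2^{s-t}s^{-\theta}\ll t^{-\theta}$, it follows that $\sum_s\gamma_ss^{-\theta}=\infty$. Choose positive numbers $\varepsilon_s\to0$ with $\sum_s\varepsilon_s\gamma_ss^{-\theta}=\infty$.

At stage $s$, take a block of mass $m_s\le2^{3s/2}$ for which $\pi_s:=\lambda(M>2^s)\ge\gamma_sm_s4^{-s}/2$. Append $J_s=\lceil\varepsilon_s4^ss^{-\theta}/m_s\rceil$ dilates of it, chosen as described below. Dilation does not increase the mass. So the total mass at the end of stage $s$ is $o(4^ss^{-\theta})$, while $\sum_sJ_s\pi_s=\infty$.

In the dilate by $\ell$, the set $\E_{\ell n}$ is a subset of $\{x:\ell x\in\E_n\}$ of relative measure $1-1/\ell$. Hence the maximal function $M_\ell$ of the dilate satisfies $\int|M_\ell(x)-M(\ell x)|\,dx\le2m_s/\ell$. Moreover, for every measurable $Y\subset\T$,
\[
\lambda\big(\{x\in Y:M(\ell x)>2^s\}\big)\to\pi_s\lambda(Y)\qquad(\ell\to\infty).
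\]
We may thus choose each new $\ell$ so large that the new block lies to the right of all earlier ones, and that its event $\{M_\ell>2^{s-1}\}$ has relative measure at least $\pi_s/2$ in each atom of positive measure of the algebra generated by the earlier events. Since $\sum_sJ_s\pi_s=\infty$, the points which avoid all events from some stage on form a null set.

If $x$ lies in an event of stage $s$, then $|S(x,N)-\Psi(N)|>2^{s-2}$ for some $N$ not beyond the end of that stage. For this $N$ we have $\Psi(N)(\log\Psi(N))^\theta=o(4^s)$. For almost all $x$ this happens for infinitely many $s$, which proves the assertion on the upper limit. It also shows that $\Psi\to\infty$, since otherwise $S-\Psi$ would be bounded for almost all $x$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec5}

Let $s$ be large. Apply Lemma \ref{res} with $z=\lfloor\sqrt s\rfloor$, so that $\#\mathcal H\le e^{O(\sqrt s)}$. Apply Lemma \ref{rearr} with $L=\lfloor c_1s/\log s\rfloor$, where the constant $c_1>0$ is so small that $R\le2^{s/4}$. For every $K$ with $K^3\ge\#\mathcal H$, Lemmas \ref{conc} and \ref{real} give an increasing block and a set $U'$ with
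\[
m\ll\frac{RK^3\,\#\mathcal H}{\log s},\qquad\lambda(U')\gg\frac{\#\mathcal H}{K^3},\qquad\int_{U'}M\,d\lambda\ge c_2L\sqrt R\,K^3\lambda(U'),
\]
where $c_2>0$ is an absolute constant.

Let $K$ be the least integer with $c_2L\sqrt R\,K^3\ge2^{s+1}$. Then $K^3\asymp2^s/(L\sqrt R)$, which exceeds $\#\mathcal H$. Also $m\ll2^s\sqrt R\,\#\mathcal H$, so $m\le2^{3s/2}$ for large $s$. Finally,
\[
4^s\lambda(U')\gg L^2RK^3\,\#\mathcal H\gg L^2(\log s)\,m\gg\frac{s^2}{\log s}\,m .
\]
So the family of increasing blocks satisfies \eqref{blockcond} with $g_s\gg s^2/\log s$. Since $\sum_s1/(s\log s)$ diverges, Lemma \ref{glue} applies with $\theta=3$. The resulting sequence of denominators is increasing. Setting $\psi=0$ on all other integers proves the theorem. \qed

\section{Proofs of Theorems \ref{th2} and \ref{th3}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{th2}]
We may assume that $\psi>0$ on $\mathcal M$. Put $\Delta_n=\psi(n)/n$ and
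\[
\mathcal B_j=\{n\in\mathcal M:2^{-j-1}<\Delta_n\le2^{-j}\},\qquad\mathcal B_{j,k}=\mathcal B_j\cap[2^k,2^{k+1}).
\]
Let $\sigma_j$ and $\sigma_{j,k}$ be the sums of $\psi$ over these sets, so that $\sigma_{j,k}\asymp2^{k-j}\#\mathcal B_{j,k}$. For $i\ge0$ let $F_i(\mathcal B)$ be the vector with entries $\sum_{n\in\mathcal B}\widehat{f_n}(h)$, where $2^i\le h<2^{i+1}$. By Parseval's identity,
\begin{equation}\label{parseval}
\Var(\mathcal M)=2\sum_{i\ge0}\Big\|\sum_jF_i(\mathcal B_j)\Big\|_2^2 .
\end{equation}

We first show that
\begin{equation}\label{diag}
\|F_i(\mathcal B_{j,k})\|_2^2\ll\min(1,2^{i-j})\,\sigma_{j,k}.
\end{equation}
If $i\le j$, then $h\Delta_n\le2$, and the power series of the sine in \eqref{fourier} separates the variables $h$ and $n$. Lemma \ref{sieve}, applied to each term, gives the bound $2^{-2j}2^{i+k}\#\mathcal B_{j,k}$, as required. If $i>j$, split the range of $\Delta_n$ into $2^{i-j}$ equal intervals. On an interval containing a point $\Delta$, write $e(\pm h\Delta_n)=e(\pm h\Delta)e(\pm h(\Delta_n-\Delta))$ and expand the second factor. By Lemma \ref{sieve}, the corresponding piece $\mathcal B'$ has $\|F_i(\mathcal B')\|_2^2\ll2^{-2i}2^{i+k}\#\mathcal B'$. The Cauchy--Schwarz inequality over the $2^{i-j}$ pieces gives \eqref{diag}.

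Next suppose that $\tau(n)\le D$ on $\mathcal B_j$. For $n,n'\in\mathcal B_j$ and $H,X\ge1$ we have
\[
\sum_{h\le H}|c_n(h)c_{n'}(h)|\le H\sum_{d\mid n,\ d'\mid n'}(d,d')\le HD^2(n,n'),\qquad\sum_{r\le X}(r,n')\le XD .
\]
For $h$ in our range, $\widehat{f_n}(h)\ll2^{-\max(i,j)}|c_n(h)|$. So for $k\le k'$,
\begin{equation}\label{off}
|\langle F_i(\mathcal B_{j,k}),F_i(\mathcal B_{j,k'})\rangle|\ll D^3\,2^{-|i-j|-(k'-k)}\sigma_{j,k'} .
\end{equation}

(a) Assume first that $\tau(n)\le2^L$ on $\mathcal M$, where $L\ge1$. Using \eqref{diag} for $k'-k\le3L$ and \eqref{off} otherwise, we get $\|F_i(\mathcal B_j)\|_2^2\ll L\sigma_j$. Using \eqref{off} alone, we get $\|F_i(\mathcal B_j)\|_2^2\ll2^{3L-|i-j|}\sigma_j$. Since $\sum_{l\in\mathbb Z}\min(L,2^{3L-|l|})^{1/2}\ll L^{3/2}$, Young's inequality in \eqref{parseval} yields
\[
\Var(\mathcal M)\ll L^3\sum_{n\in\mathcal M}\psi(n).
\]
In general, split $\mathcal M$ into the sets $\mathcal M_s$, $s\ge0$, on which the binary logarithm of $2\tau(n)$ lies in $(2^{s-1},2^s]$. By the Cauchy--Schwarz inequality,
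\[
\Var(\mathcal M)\ll\sum_s2^{s/2}\Var(\mathcal M_s)\ll\sum_{n\in\mathcal M}\psi(n)(\log\tau(n))^{7/2}.
\]
The integer $n$ has $O(\log\tau(n))$ distinct prime factors, so $n/\varphi(n)\ll\log\log\tau(n)$ by Mertens' theorem. This proves (a).

(b) For $n<n'$ in $\mathcal M$ we have $n'/n\le\Delta_n/\Delta_{n'}$. So a non-empty $\mathcal B_j$ lies in $[Q,2Q]$, where $Q=\min\mathcal B_j$, and our assumptions give $Q<2^j\le Q^3$. Write $\mathcal L_j=\log\log Q$ and $l=i-j$. We claim that
\begin{equation}\label{edge}
\|F_i(\mathcal B_j)\|_2^2\ll\sigma_j\cdot
\begin{cases}\mathcal L_j^3/l^2&\text{if }1\le l\le10\log Q,\\ 2^{-|l|/2}&\text{otherwise.}\end{cases}
\end{equation}
The second case follows from \eqref{diag} if $l\le0$, and from \eqref{off} with $D=2Q$ if $l>10\log Q$. In the first case, \eqref{diag} allows us to assume $l\ge C\mathcal L_j$ for a large constant $C$. Then $H=2^i$ and $Y=2^{\lfloor l/2\rfloor}$ satisfy $\log H\ll\log Q$, $H/Q\ge2^l$ and $Y\ge(\log H)^4$.

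Split the range of $h$ and the range of $\Delta_n$ into $Y$ equal intervals each. By monotonicity, the $n$ belonging to one interval lie within $2Q/Y$ of each other. On a pair of intervals containing points $h_0$ and $\Delta$ we have $(h-h_0)(\Delta_n-\Delta)\ll1$, so a power series again separates the variables in $e(\pm h\Delta_n)$. Apply Lemma \ref{narrow} to each pair, and sum over the pairs by the Cauchy--Schwarz inequality. By duality,
\[
\|F_i(\mathcal B_j)\|_2\ll\frac YH\cdot\frac{\mathcal L_j^{3/2}}{l}\big(HQ\,\#\mathcal B_j\big)^{1/2}\ll\frac{\mathcal L_j^{3/2}}{l}\,\sigma_j^{1/2},
\]
which proves \eqref{edge}.

Let $\omega_l=(1+|l|)(\log(1+|l|))^2$, so that $\sum_l1/\omega_l<\infty$. By \eqref{parseval} and \eqref{edge},
\[
\Var(\mathcal M)\ll\sum_{i,j}\omega_{i-j}\|F_i(\mathcal B_j)\|_2^2\ll\sum_j\sigma_j\mathcal L_j^6 .
\]
Since $n/\varphi(n)\ll\log\log n$, this gives (b).

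(c) Take $\mathcal M=\mathcal A$ and $\psi=\beta$ from Lemma \ref{res}, with $z=\lfloor(\log N)^{1/6}\rfloor$. By Parseval's identity, $\Var(\mathcal A)\ge c_0^2\,\#\mathcal H\gg(\log z)\int F\,d\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By the first Borel--Cantelli lemma, discarding the $n$ with $\psi(n)<n^{-2}$ changes $S-\Psi$ by a bounded amount for almost all $x$. The asymptotic formula, for any enumeration of the denominators, now follows from Lemma \ref{gk} and parts (a) and (b) of Theorem \ref{th2}.

For the last assertion we use blocks of primes with $\psi=1/4$. Take $L$ and $R$ as in Section \ref{sec5}, and apply Lemma \ref{conc} with $\mathcal H=\{1\}$. Translating the $b_v$ does not change $G$, so we may assume that they are positive. The primes contain arbitrarily long arithmetic progressions \cite{gt}, and the common differences necessarily tend to infinity with the length. So there are coprime positive integers $a,\nu$, with $\nu$ arbitrarily large, for which all $n_v=a+\nu b_v$ are prime.

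The function $f_{n_v}$ differs from $\sum_{h\ne0}\frac{\sin(\pi h/2)}{\pi h}e(hn_vx)$ by $O(1/\nu)$ in $L^1$. If we integrate this series against $e(-ax)\phi(\nu x)$, where $\phi$ is a function on $\T$ with $|\phi|\le1$, only the terms with $h\equiv1\pmod\nu$ survive. Hence
\[
\int_\T f_{n_v}(x)e(-ax)\phi(\nu x)\,dx=\frac1\pi\int_\T e(b_vx)\phi(x)\,dx+O(\nu^{-1/2}).
\]
Let $U'$ be the preimage of $U$ under $x\mapsto\nu x$. Choose test functions as at the end of the proof of Lemma \ref{real}. For large $\nu$ we find that the block $n_1,\dots,n_V$ has $\int_{U'}M\,d\lambda\ge\frac14\int_UG\,d\lambda$. Its mass is at most $RK^3$.

With $K$ chosen as in Section \ref{sec5}, condition \eqref{blockcond} holds with $g_s\gg L^2\gg s^2/(\log s)^2$. So Lemma \ref{glue} applies for every $\theta\in(0,3)$. Each term of the resulting sequence is a product of two primes, whence $\Phi\asymp\Psi$. Thus the error is almost nowhere $O(\Phi^{1/2}(\log\Phi)^{\theta/2})$.
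\end{proof}

\end{document}
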